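\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mgs}{M_{\mathrm{gs}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Blow-up beyond radial symmetry]{Finite-time blow-up for the four-dimensional mass-critical quadratic nonlinear Schr\"odinger system beyond radial symmetry}
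\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
 i\partial_t u+\Delta u=-2v\overline{u},\qquad
 i\partial_t v+\kappa\Delta v=-u^2,\qquad x\in\R^4,\quad\kappa>0.
\]
Nguyen and Dinh recently showed that its radial negative-energy solutions blow up in finite time.

We replace radial symmetry by invariance under an arbitrary closed group $G\subset O(4)$. Let $k(G)\le\infty$ be the least cardinality of a nonzero orbit. We prove that every $G$-invariant $H^1$ solution with energy $E<0$ and mass below $k(G)$ times the ground state mass has total lifespan $O(|E|^{-1})$. This covers even data below twice the ground state mass, and data of any mass invariant under one circle action that fixes only the origin. For $\kappa\ne\frac12$ the mass restriction is optimal up to a factor depending only on $\kappa$, with the possible exception of cylindrical symmetry.

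The blow-up proof rests on a time-integrated positivity property of the stress tensor, which comes from its rank-one structure along curves of concentration. The optimality proof uses networks of ground states carrying a circulating current.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa>0$ and consider the initial value problem
\begin{equation}\label{eq:system}
\begin{cases}
 i\partial_t u+\Delta u=-2v\overline{u},\\
 i\partial_t v+\kappa\Delta v=-u^2,\\
 (u,v)|_{t=0}=U_0\in H^1,
\end{cases}
\end{equation}
where $U=(u,v)$ and $H^s=H^s(\R^4;\C^2)$. Galilean invariance holds only at mass resonance, that is, for $\kappa=\frac12$. For every $\kappa$ the problem is invariant under $U\mapsto\lambda^2U(\lambda^2t,\lambda x)$ and conserves the mass and the energy
\[
 M(U):=\|u\|_2^2+2\|v\|_2^2,\qquad E(U):=\tfrac12T(U)-P(U),
\]
where
\[
 T(U):=\|\nabla u\|_2^2+\kappa\|\nabla v\|_2^2,\qquad P(U):=\re\int_{\R^4}v\overline u^2\dd x.
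\]

By Hayashi--Ozawa--Tanaka \cite{HOT}, problem \eqref{eq:system} has a unique maximal solution $U\in C((-T_-,T_+);H^1)$, whose $H^1$ norm is unbounded near any finite endpoint. They also proved the sharp inequality \cite[Theorem 5.1]{HOT}
\begin{equation}\label{eq:GN}
 \int_{\R^4}|v||u|^2\dd x\le\frac12\Big(\frac{M(U)}{\Mgs}\Big)^{1/2}T(U),
\end{equation}
in which $\Mgs$ is the mass of the ground states. Negative energy thus occurs exactly at masses above $\Mgs$.

Let $\kappa\neq\frac12$. For radial data of negative energy, blow-up or grow-up was obtained by Inui--Kishimoto--Nishimura \cite{IKN} and quantified by Dinh--Forcella \cite{DF}. Nguyen--Dinh \cite{ND} then proved finite-time blow-up. Outside the radial class, \cite{DF} gives blow-up or grow-up for cylindrical data with finite variance along the axis. For the scalar mass-critical equation, Liu \cite{Liu} has recently removed all symmetry from the theorem of Ogawa--Tsutsumi \cite{OT}. That proof uses the fact that the localized virial is the time derivative of a localized variance, which fails for \eqref{eq:system} without mass resonance.

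Our aim is to find out how much symmetry the theorem of \cite{ND} needs. For a closed subgroup $G\subset O(4)$, put
\[
 k(G):=\min_{x\neq0}\#(Gx)\in\{1,2,\dots,\infty\}.
\]

\begin{theorem}[Finite-time blow-up]\label{thm:main}
Let $\kappa>0$ and let $G\subset O(4)$ be a closed subgroup. If $U_0\in H^1$ is $G$-invariant and
\[
 E(U_0)<0,\qquad M(U_0)<k(G)\,\Mgs,
\]
then the solution blows up in finite time in both directions. More precisely,
\[
 T_-+T_+\le\frac{C}{|E(U_0)|},\qquad C=C(\kappa,G,M(U_0)).
\]
\end{theorem}

The mass condition is void when $k(G)=\infty$, and the case $G=O(4)$ is the theorem of \cite{ND}. When $k(G)<\infty$, the condition has the right order of magnitude.

\begin{theorem}[Necessity of the mass restriction]\label{thm:converse}
For $0<\kappa\neq\frac12$ there is $C_\kappa$ with the following property. If a closed subgroup $G\subset O(4)$ has $k(G)<\infty$ and contains no conjugate of $SO(3)$, then there is a $G$-invariant $U_0\in H^1$ with
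\[
 E(U_0)<0,\qquad M(U_0)\le C_\kappa\,k(G),\qquad T_+=\infty.
\]
\end{theorem}

\begin{corollary}[Classification]\label{cor:class}
Let $0<\kappa\ne\frac12$ and let $G\subset O(4)$ be a closed subgroup whose identity component is not conjugate to $SO(3)$. All $G$-invariant negative-energy solutions blow up in finite time in both directions if and only if every nonzero orbit of $G$ is infinite. In particular, for $g\in O(4)$, this holds in the class $\{U_0\circ g=U_0\}$ if and only if no eigenvalue of $g$ is a root of unity.
\end{corollary}

We describe the proofs. For Theorem \ref{thm:main} we keep the multiplier $xe^{-|x|^2/R^2}$ of \cite{ND} and, in integrated form, their Riccati argument. The virial identity reads
\[
 \mathcal M_R'(t)=4E-\int A_R:\Theta\dd x+O(R^{-2}),
\]
where $\Theta$ is the stress tensor and $A_R\ge0$ is an anisotropic matrix field. Where the local mass is below $\Mgs$, inequality \eqref{eq:GN} bounds the trace of $\Theta$ from below, but it does not give a sign to $A_R:\Theta$. We show that the whole tensor is nevertheless nonnegative after integration in time, up to admissible errors. In a suitable limit the cubic term lives on countably many Lipschitz curves. On such a curve, conservation of momentum forces the stress to have rank at most one, and a symmetric matrix of rank one with nonnegative trace is nonnegative.

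For Theorem \ref{thm:converse} we use that a travelling wave with velocity $c$ and momentum $\Pi$ has energy $\frac14c\cdot\Pi$. We place ground states along a balanced planar network and let a small current circulate around one face. The total mass flux of this configuration vanishes to leading order, while for $\kappa\ne\frac12$ its momentum does not. We make it drift against its momentum and then superpose its images under $G$.

\begin{remark}[Examples]
For $G=\{\pm I\}$, Theorem \ref{thm:main} applies to all even data with $E<0$ and $M<2\Mgs$. On $\R^4=\C^2$, the cyclic group generated by $e^{2\pi i/k}I$ has $k(G)=k$. The circle $\{\diag(e^{ia\theta},e^{ib\theta})\}$, with nonzero integers $a,b$, has $k(G)=\infty$.
\end{remark}

\begin{remark}[Data without symmetry]
Theorem \ref{thm:main} follows from Proposition \ref{prop:lifespan}, which assumes no symmetry. It requires only that the mass in the balls $B(x,\theta|x|)$ stay uniformly below $\Mgs$. In particular, it suffices that the mass density be $G$-invariant at all times, as it is for vortex data.
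\end{remark}

\begin{remark}[Related ideas]
Thresholds raised by a symmetry group appear in work of Inui \cite{Inui}. The limiting argument in Section \ref{sec:stress} combines the concentration principle of Lions \cite{Lions} with an elementary case of the structure theory of divergence-free measures; compare \cite{DR}. It is a local relative of the virial identity orthogonal to the momentum, due to Pausader \cite{Pau} and applied to \eqref{eq:system} in $\R^5$ by Inui--Nishimura \cite{IN}. Gluing bumps along balanced networks, including two polygons joined by spokes, is an idea of Musso--Pacard--Wei \cite{MPW} and Ao--Musso--Pacard--Wei \cite{AMPW}, who treat scalar equations. Variational travelling waves of \eqref{eq:system} were found in \cite{FHI}. Multi-solitons made of fast excited states were constructed in \cite{CL}. Our waves are slow, so we use local smoothing as in the theory of charge transfer models \cite{RSS}.
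\end{remark}

\begin{remark}[What is left open]
We do not determine the exact threshold between $k(G)\Mgs$ and $C_\kappa k(G)$. The groups excluded from Corollary \ref{cor:class} define just two classes of data: the cylindrical ones, and the cylindrical ones that are even along the axis. We do not know whether either class contains a global negative-energy solution.
\end{remark}

\section{A local stress estimate}\label{sec:stress}

Introduce the densities
\begin{gather*}
 \rho=|u|^2+2|v|^2,\qquad p=\im(\overline u\nabla u+\overline v\nabla v),\qquad n=\re(v\overline u^2),\\
 \tau_{jk}=\re(\partial_ju\,\partial_k\overline u+\kappa\,\partial_jv\,\partial_k\overline v),\qquad
 \tau=\sum_j\tau_{jj},\qquad \Theta_{jk}=2\tau_{jk}-\delta_{jk}n.
\end{gather*}
An $H^1$ solution satisfies, in the sense of distributions, the usual local conservation laws
\begin{align}
 \partial_t\rho+2\operatorname{div}\im(\overline u\nabla u+2\kappa\overline v\nabla v)&=0,\label{eq:mass-law}\\
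 \partial_tp_k+\sum_j\partial_j\Theta_{jk}&=\tfrac12\partial_k\Delta(|u|^2+\kappa|v|^2).\label{eq:mom-law}
\end{align}
Note that $\operatorname{tr}\Theta=2\tau-4n$ has integral $4E$. In this section $B=B(0,2)\subset\R^4$.

\begin{lemma}[Atoms move on Lipschitz curves]\label{lem:atoms}
Let $(\rho_s)_{s\in\R}$ be finite nonnegative measures on $B$ such that
\begin{equation}\label{eq:lip}
 \Big|\int f\dd\rho_s-\int f\dd\rho_{s'}\Big|\le C\operatorname{Lip}(f)\,|s-s'|
\end{equation}
for all Lipschitz $f$ with compact support in $B$. Then $\mathcal Z:=\{(s,x):\rho_s(\{x\})>0\}$ is covered by the graphs of countably many Lipschitz maps $\R\to\R^4$.
\end{lemma}

\begin{proof}
The set $\mathcal Z$ is the union of the sets
\[
 \{(s,x):x\in O,\ \rho_s(\{x\})>2m,\ \rho_s(3O)<3m\},
\]
where $m>0$ is rational and $O$ is a rational ball with $3O\Subset B$. Let $(s,x)$ and $(s',x')$ belong to one of these sets, and put $d=|x-x'|$. The function $f(y)=(d-|y-x|)_+$ is supported in $3O$ and vanishes at $x'$. Hence $\int f\dd\rho_s\ge2md$ and $\int f\dd\rho_{s'}\le md$, so $md\le C|s-s'|$. The set is therefore the graph of a Lipschitz map on a subset of $\R$, which we extend to $\R$.
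\end{proof}

\begin{lemma}[Rank one along curves]\label{lem:rank}
Let $\mathbf p_k$ and $\boldsymbol\Theta_{jk}$ be Radon measures on $\R\times B$ such that
\begin{equation}\label{eq:div}
 \Big|\int\partial_sf\dd\mathbf p_k+\sum_j\int\partial_jf\dd\boldsymbol\Theta_{jk}\Big|\le\|f\|_\infty,
 \qquad f\in C_c^\infty(\R\times B).
\end{equation}
If $\Gamma$ is the graph of a Lipschitz map $g:\R\to\R^4$, then $\boldsymbol\Theta_{jk}=c_j\mathbf p_k$ on $\Gamma$ for some bounded Borel functions $c_j$.
\end{lemma}

\begin{proof}
Take smooth $g_h$ with $|g_h-g|\le h$ and $|g_h'|\le C$. Along a sequence $h\to0$, $g_h'$ converges weak-$*$ in $L^\infty(|\mathbf p|)$ to some $c$. Let $\chi\in C_c^\infty(\R^4)$ equal $1$ on $B$, let $\zeta\in C_c^\infty(\R\times B)$, and use in \eqref{eq:div}
\[
 f_h(s,x)=\zeta(s,x)\,(x-g_h(s))_j\,\chi\Big(\frac{x-g_h(s)}h\Big).
\]
Then $\|f_h\|_\infty=O(h)$. The gradient $\nabla_{s,x}f_h$ is uniformly bounded, tends to zero pointwise off $\Gamma$, and equals $\zeta\,(-g'_{h,j},e_j)+O(h)$ on $\Gamma$. In the limit, $\int_\Gamma\zeta\dd\boldsymbol\Theta_{jk}=\int_\Gamma\zeta c_j\dd\mathbf p_k$.
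\end{proof}

\begin{proposition}[Positivity of the integrated stress]\label{prop:stress}
Let $0<\mu<\Mgs$, $\gamma=(\mu/\Mgs)^{1/2}$ and $\eps>0$. Let $U$ be an $H^1$ solution on a compact interval $J$ with $\sup_{t\in J}\int_B\rho\le\mu$. Let $A$ be a $1$-Lipschitz field of nonnegative symmetric matrices, supported in $\{|x|\le1\}$, with least eigenvalue $\lambda_A$. Then
\[
 \mathcal I(J):=\int_J\!\int\big(A:\Theta-2(1-\gamma)\lambda_A\tau\big)
 \ge-\eps\int_J\!\int_B\tau-\sum_{t\in\partial J}\int_B|p(t)|-C_\eps\int_J\!\int_B\rho,
\]
where $C_\eps$ depends only on $\kappa,\mu,\eps$.
\end{proposition}

\begin{proof}
Put $K(t)=\int_B(\tau+\rho)$, so that $\int_B|p|\le CK^{1/2}$. For $\chi\in C_c^\infty(B;[0,1])$, inequality \eqref{eq:GN} applied to $\chi U$ gives
\begin{equation}\label{eq:locGN}
 \int\chi^3|n|\le\frac12\Big(\frac1{\Mgs}\int\chi^2\rho\Big)^{1/2}\Big(\int\chi^2\tau+C_\chi\int_B\rho\Big).
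\end{equation}

\emph{Step 1: reduction to short intervals.} It suffices to show, for every $\eps>0$, that if $\int_JK^{1/2}\le2$, then
\begin{equation}\label{eq:short}
 \mathcal I(J)\ge-\eps b-C_\eps\int_J\!\int_B\rho,\qquad
 b:=\int_JK+\sum_{t\in\partial J}\int_B|p(t)|.
\end{equation}
Indeed, divide a general $J$ into consecutive intervals $J_l$ with $\int_{J_l}K^{1/2}=1$ and a remainder on which this integral is less than $1$. Averaging $K^{1/2}$ against the probability measure $K^{1/2}\dd t$, we find $t_l\in J_l$ with $K(t_l)^{1/2}\le\int_{J_l}K$. The points $t_l$ cut $J$ into intervals to which \eqref{eq:short} applies, and $\sum_l\int_B|p(t_l)|\le C\int_JK$. We sum and decrease $\eps$.

\emph{Step 2: passage to a limit.} If \eqref{eq:short} fails for some $\eps$, there are admissible $U_i,J_i,A_i$ with
\begin{equation}\label{eq:contra}
 \mathcal I_i<-\eps b_i-i\int_{J_i}\!\int_B\rho_i,\qquad i=1,2,\dots
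\end{equation}
By \eqref{eq:locGN}, $|\mathcal I_i|\le Cb_i$. Hence $b_i>0$ and
\begin{equation}\label{eq:rho-small}
 b_i^{-1}\int_{J_i}\!\int_B\rho_i\to0.
\end{equation}
We use the clock $s_i(t)=\int_{\min J_i}^tK_i^{1/2}\in[0,2]$. By \eqref{eq:mass-law},
\[
 \Big|\frac{\mathrm d}{\mathrm dt}\int f\rho_i\Big|\le C\operatorname{Lip}(f)K_i^{1/2}
\]
for $f$ with compact support in $B$. Thus $\rho_i|_B$ is a function of $s=s_i(t)$ and, extended by its endpoint values, satisfies \eqref{eq:lip}. Along a subsequence, $A_i\to A$ uniformly and $\int f\rho_i\to\int f\dd\rho_s$ uniformly in $s$ for each $f\in C_c(B)$. The measures $\rho_s$ satisfy \eqref{eq:lip} and $\rho_s(B)\le\mu$.

Push forward the measures
\[
 b_i^{-1}(\tau_i)_{jk}\dd x\dd t,\qquad b_i^{-1}n_i\dd x\dd t,\qquad b_i^{-1}K_i^{1/2}p_i\dd x\dd t
\]
by $(t,x)\mapsto(s_i(t),x)$. They are locally bounded on $\R\times B$, so a subsequence converges weak-$*$ to measures $\boldsymbol\tau_{jk}$, $\mathbf n$, $\mathbf p$. Let $\boldsymbol\tau$ be the trace of the nonnegative matrix $(\boldsymbol\tau_{jk})$, and let $\boldsymbol\Theta_{jk}=2\boldsymbol\tau_{jk}-\delta_{jk}\mathbf n$. Testing \eqref{eq:mom-law} with $f(s_i(t),x)$ and using \eqref{eq:rho-small}, we obtain \eqref{eq:div}. By \eqref{eq:contra},
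\begin{equation}\label{eq:limit-neg}
 \int A:\mathrm d\boldsymbol\Theta-2(1-\gamma)\int\lambda_A\dd\boldsymbol\tau\le-\eps.
\end{equation}

\emph{Step 3: the cubic term.} Suppose $\rho_{s_0}(\{x_0\})<m$. By \eqref{eq:lip} there is a neighborhood $I\times O$ of $(s_0,x_0)$ with $\rho_s(O)<m$ for $s\in I$. From \eqref{eq:locGN} and \eqref{eq:rho-small},
\[
 \int\zeta(s)\chi(x)^3\dd|\mathbf n|\le\frac12\Big(\frac m{\Mgs}\Big)^{1/2}\int\zeta(s)\chi(x)^2\dd\boldsymbol\tau
\]
for $0\le\zeta\in C_c(I)$ and $\chi\in C_c^\infty(O;[0,1])$. Letting $\zeta$ and $\chi$ tend to indicators of boxes gives $|\mathbf n|\le\frac12(m/\Mgs)^{1/2}\boldsymbol\tau$ on $I\times O$. It follows that $\mathbf n$ vanishes outside $\mathcal Z$ and that $|\mathbf n|\le\frac\gamma2\boldsymbol\tau$ everywhere. In particular,
\[
 \operatorname{tr}\boldsymbol\Theta\ge2(1-\gamma)\boldsymbol\tau\ge0.
\]

\emph{Step 4: positivity.} Off the graphs of Lemma \ref{lem:atoms} we have $\boldsymbol\Theta=2(\boldsymbol\tau_{jk})\ge0$. On each graph, the density of $\boldsymbol\Theta$ is symmetric, has nonnegative trace, and has rank at most one by Lemma \ref{lem:rank}. It is therefore nonnegative. Hence $\boldsymbol\Theta\ge0$ and $A:\boldsymbol\Theta\ge\lambda_A\operatorname{tr}\boldsymbol\Theta\ge2(1-\gamma)\lambda_A\boldsymbol\tau$. This contradicts \eqref{eq:limit-neg}.
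\end{proof}

\section{Virial-defect inequality}\label{sec:virial}

Following \cite{ND}, for $R>0$ set $\omega_R=1-e^{-|x|^2/R^2}$, $X_R=(1-\omega_R)x$, and
\[
 \mathcal M_R(t)=\int X_R\cdot p\dd x,\qquad \mathcal D_R(t)=\int\omega_R\tau\dd x.
\]
The matrix
\[
 A_R:=I-\nabla X_R=\omega_RI+2R^{-2}e^{-|x|^2/R^2}x\otimes x
\]
has least eigenvalue $\omega_R$. With $r(x)=\min\{|x|,R\}$,
\begin{equation}\label{eq:geometry}
 |A_R|+r|\nabla A_R|\lesssim R^{-2}r^2\simeq\omega_R,\qquad |X_R|^2\le R^2\omega_R.
\end{equation}
In this section $U$ is an $H^1$ solution on an interval $I$ such that, for some $0<\theta\le\frac12$ and $0<\mu<\Mgs$,
\begin{equation}\label{eq:NC}
 \int_{B(x,\theta|x|)}\rho(t)\le\mu\qquad\text{for all }t\in I,\ x\ne0.
\end{equation}
Constants depend only on $\kappa,\theta,\mu$ and $M(U)$, and $\gamma=(\mu/\Mgs)^{1/2}<1$.

\begin{proposition}[Integrated virial-defect inequality]\label{prop:virial}
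For every $R>0$ and every compact interval $J\subset I$,
\[
 (1-\gamma)\int_J\mathcal D_R\dd t\le\big(4E+CR^{-2}\big)|J|+CR\sum_{t\in\partial J}\mathcal D_R(t)^{1/2}.
\]
\end{proposition}

\begin{proof}
Take a Whitney partition of unity $(\chi_l)$ on $\R^4\setminus\{0\}$. Here $\chi_l\ge0$ is supported in $B(x_l,r_l)$ with $r_l=\frac\theta2r(x_l)$, we have $|\nabla\chi_l|\le C/r_l$, and the balls $B_l=B(x_l,2r_l)$ have bounded overlap. By \eqref{eq:NC}, each $B_l$ carries mass at most $\mu$. By \eqref{eq:geometry}, the field $y\mapsto(\chi_lA_R)(x_l+r_ly)$ has Lipschitz constant at most $Cr_l^2/R^2$. Proposition \ref{prop:stress}, applied to $r_l^2U(r_l^2t,x_l+r_ly)$, gives
\begin{multline*}
 \int_J\!\int\chi_l\big(A_R:\Theta-2(1-\gamma)\omega_R\tau\big)\\
 \ge-C\frac{r_l^2}{R^2}\Big(\eps\int_J\!\int_{B_l}\tau+r_l\sum_{t\in\partial J}\int_{B_l}|p|+\frac{C_\eps}{r_l^2}\int_J\!\int_{B_l}\rho\Big).
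\end{multline*}
On $B_l$ we have $r_l^2/R^2\simeq\omega_R$. Summing over $l$ and fixing $\eps$ small, we get
\[
 \int_J\!\int A_R:\Theta\ge(1-\gamma)\int_J\mathcal D_R-CR\sum_{t\in\partial J}\int\omega_R|p|-CR^{-2}|J|.
\]
By \eqref{eq:mom-law}, $\mathcal M_R'=4E-\int A_R:\Theta+O(R^{-2})$. We integrate this over $J$ and use the bound
\[
 |\mathcal M_R|+R\int\omega_R|p|\le CR\,\mathcal D_R^{1/2},
\]
which follows from \eqref{eq:geometry} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}[Lifespan bound]\label{prop:lifespan}
If \eqref{eq:NC} holds and $E<0$, then $|I|\le C/|E|$.
\end{proposition}

\begin{proof}
Take $R^2=C_1/|E|$ with $C_1$ large and put $F=\mathcal D_R+R^{-2}$. Proposition \ref{prop:virial} gives $\int_JF\le CR\sum_{\partial J}F^{1/2}$. As long as $[t_0-h,t_0+h]\subset I$, the function $y(h)=\int_{t_0-h}^{t_0+h}F$ therefore satisfies
\[
 y(h)^2\le C_2R^2y'(h),\qquad y(h)\ge2hR^{-2}.
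\]
For $h\ge R^2$, integration yields $0<y(h)^{-1}\le\frac12-(h-R^2)/(C_2R^2)$. Hence $h\le(1+C_2/2)R^2$.
\end{proof}

\section{Ground states and their interaction}\label{sec:ground}

We turn to the tools for Theorem \ref{thm:converse}. Let $\ip fg=\re\int f\cdot\overline g$ and
\[
 \sigma=\diag(1,2),\qquad H_0=\diag(-\Delta+1,-\kappa\Delta+2),\qquad S(U)=\tfrac12\ip{H_0U}U-P(U).
\]
Then $P'(U)=(2v\overline u,u^2)$. We identify $\R^2$ with $\R^2\times\{0\}\subset\R^4$. Until the end of the proof of Proposition \ref{prop:wave}, all functions are invariant under $O(2)$ acting on $(x_3,x_4)$. Put $\nu=\min\{1,\sqrt{2/\kappa}\}$. The component with this decay rate has index $q$, where $q=1$ if $\kappa\le2$ and $q=2$ if $\kappa>2$.

The next lemma allows us to avoid any nondegeneracy assumption.

\begin{lemma}[Choice of a ground state]\label{lem:ground}
There is a positive radial solution $\Phi=(\varphi,\psi)$ of $S'(\Phi)=0$, with all derivatives $O(e^{-a|x|})$ for every $a<\nu$, such that:
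\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ker S''(\Phi)$ is spanned by $\xi_1=-\partial_1\Phi$, $\xi_2=-\partial_2\Phi$, $\xi_3=i\sigma\Phi/q$ and at most one real radial element $\xi_0$.
\item If $\xi_0$ is present, there are a real radial $\zeta_0\in C_c^\infty$ with $\ip{\zeta_0}{\xi_0}=1$ and an analytic curve of real radial pairs $\Phi_t$ with $S'(\Phi_t)=g(t)\zeta_0$, where $g$ has a zero of odd order $m_0$ at $t=0$. For each $a<\nu$ and small $t$, the difference $\Phi_t-\Phi$ and its derivatives are $O(|t|e^{-a|x|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the infimum of
\[
 \max_{\lambda>0}S(\lambda F)=\frac{\ip{H_0F}F^3}{54P(F)^2}
\]
over real radial $F$ with $P(F)>0$. Let $\mathcal G$ be the set of minimizers normalized by $\ip{S'(F)}F=0$. By the compact embedding $H^1_{\mathrm{rad}}\subset L^3$ and elliptic regularity, $\mathcal G$ is a nonempty set of solutions, compact in the uniform norm. Choose $\Phi\in\mathcal G$ with $\varphi(0)$ maximal. Schwarz symmetrization preserves $\mathcal G$ and does not decrease $\varphi(0)$, so we may take $\Phi$ positive and nonincreasing. The decay follows in the usual way from $\Phi=H_0^{-1}P'(\Phi)$.

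On real and imaginary parts, $S''(\Phi)$ acts as $L_+$ and $L_-$ respectively, where
\[
 L_\pm=\begin{pmatrix}-\Delta+1\mp2\psi&-2\varphi\\-2\varphi&-\kappa\Delta+2\end{pmatrix}.
\]
The off-diagonal entries are negative, so the Perron--Frobenius theorem applies in each sector of spherical harmonics. Since $L_-\sigma\Phi=0$, we have $L_-\ge0$ with kernel $\R\sigma\Phi$. Since $L_+\nabla\Phi=0$ and $\Phi'\le0$, the kernel of $L_+$ in degree one is spanned by $\xi_1,\xi_2$, and $L_+>0$ in higher degrees. A radial element $(\varphi h,b)$ of $\ker L_+$ satisfies
\[
 (r^3\varphi^2h')'=-2r^3\varphi^2b,\qquad \kappa(r^3b')'=2r^3(b-\varphi^2h).
\]
If $h(0)=0<b(0)$, then $h\le0$ and $b$ increases for as long as $b>0$, so $b$ cannot decay. Thus $h(0)\ne0$ for every nonzero radial element of the kernel. This proves (i).

Since $S''(\Phi)\Phi\ne0$, we can choose $\zeta_0$ with $\ip{\zeta_0}{\xi_0}=1$ and $\ip{\zeta_0}\Phi=0$. In the space of continuous real radial pairs with norm $\sup e^{a|x|}|F|$, consider the equations
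\[
 F=H_0^{-1}(P'(F)+g\zeta_0),\qquad\ip F{\zeta_0}=t
\]
for $(F,g)$. Their linearization at $(\Phi,0)$ is injective and Fredholm of index zero. The analytic implicit function theorem gives $(\Phi_t,g(t))$, with $\partial_t\Phi_t=\xi_0$ at $t=0$. By local uniqueness the germ of this curve does not depend on $a$. Elliptic regularity gives the bounds on derivatives.

We have $\frac{\mathrm d}{\mathrm dt}S(\Phi_t)=g(t)$ and $\ip{S'(\Phi_t)}{\Phi_t}=tg(t)$. If $g\equiv0$, then $\Phi_t\in\mathcal G$. This contradicts the maximality of $\varphi(0)$, because the first component of $\xi_0$ is nonzero at the origin. So $g(t)=g_0t^{m_0}+\cdots$ with $g_0\ne0$, and
\[
 d\le\max_{\lambda>0}S(\lambda\Phi_t)=S(\Phi_t)+O(t^2g(t)^2)=d+\frac{g_0t^{m_0+1}}{m_0+1}+O(|t|^{m_0+2}).
\]
Hence $m_0$ is odd.
\end{proof}

Let $Y$ be the decaying fundamental solution of $-\Delta+\nu^2$ in $\R^4$. As $\ell\to\infty$, the asymptotics of Bessel functions give $Y(\ell)\sim C\ell^{-3/2}e^{-\nu\ell}$ and
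\begin{equation}\label{eq:Bessel}
 \Lambda(\ell):=\frac{\ell Y''}{|Y'|}=\nu\ell+\frac32+o(1),\qquad
 \Gamma(\ell):=\frac{\ell Y}{|Y'|}=\frac\ell\nu-\frac3{2\nu^2}+o(1).
\end{equation}
For $z=(x,\alpha)\in\R^2\times\R$ write $F^z=e^{i\alpha\sigma/q}F(\cdot-x)$. Let $\mathcal B$ be the projection of $\C^2$ onto the component other than $q$. For $l=1,2$, let $Z^l$ be the solution, in the sector of degree one, of
\[
 L_-Z^l=\mathcal B\partial_l\Phi.
\]
It is also $O(e^{-a|x|})$ for every $a<\nu$. Finally, put
\[
 f(\alpha)=\cos\alpha\quad(\kappa\ne2),\qquad f(\alpha)=\cos\alpha+\tfrac12\cos2\alpha\quad(\kappa=2).
\]

\begin{lemma}[Pair interaction]\label{lem:pair}
There are $a_0,\delta_0>0$ and $\beta\ne0$ such that, for $z=(x,\alpha)$ with $\ell=|x|\to\infty$,
\begin{align}
 \ip{H_0\Phi}{\Phi^z}&=a_0Y(\ell)f(\alpha)+O(e^{-(1+\delta_0)\nu\ell}),\label{eq:pair-energy}\\
 \ip{i(\mathcal B\partial_l\Phi-2H_0Z^l)}{\Phi^z}&=Q(z)_l+O(e^{-(1+\delta_0)\nu\ell}).\label{eq:pair-mom}
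\end{align}
Here \eqref{eq:pair-energy} may be differentiated once in $z$, and
\[
 Q(z)=\frac x\ell\big(Q_1(\ell)\sin\alpha+Q_2(\ell)\sin2\alpha\big).
\]
If $\kappa\ne2$, then $Q_1=\beta Y'$ and $Q_2=0$. If $\kappa=2$, then $Q_1=O(Y)$ and $Q_2=\beta\ell Y+O(Y)$.
\end{lemma}

\begin{proof}
Call a function \emph{fast} if it is $O(e^{-b|x|})$ at infinity for some $b>\nu$. For a bounded radial fast $F$, the radial Green formula gives, together with first derivatives,
\begin{equation}\label{eq:conv}
 Y*F=[F]\,Y+\text{fast},\qquad [F]:=\int Fe^{\nu x_1}\dd x.
\end{equation}
Note that $[F_1*F_2]=[F_1][F_2]$. Both $H_0\Phi=P'(\Phi)$ and $H_0Z^l-\mathcal B\partial_l\Phi$ are fast, and the components of the latter are $x_l$-derivatives of radial fast functions.

Let $\kappa\ne2$. Then $\mathcal B\Phi$ and its derivatives are fast, so only component $q$ contributes to the main terms. Now $\Phi_q$ is a positive multiple of $Y*F$, where $F=(H_0\Phi)_q>0$, and \eqref{eq:pair-energy} follows. Writing $(H_0Z^l)_q=\partial_l\widetilde F$, we obtain \eqref{eq:pair-mom} with $\beta$ a nonzero multiple of $[\widetilde F]$.

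To see that $[\widetilde F]\ne0$, write $Z^l=-(y_1(r),y_2(r))x_l/r$. By the Perron--Frobenius property, $y_1,y_2>0$. Therefore
\[
 -y_q''-\frac3ry_q'+\Big(\frac3{r^2}+\nu^2+V\Big)y_q\ge0,
\]
with $V=2\psi$ if $q=1$ and $V=0$ if $q=2$. For large $r$, the function $|Y'|+e^{-3\nu r/2}$ is a subsolution of this equation. The maximum principle gives $y_q\gtrsim|Y'|$ at infinity. So $Z_q^l$ is not fast, and $[\widetilde F]\ne0$ by \eqref{eq:conv}.

Let $\kappa=2$. Then $(-\Delta+1+\varphi)(\varphi-2\psi)=0$, so $\varphi=2\psi$, and \eqref{eq:pair-energy} follows from \eqref{eq:conv}. In \eqref{eq:pair-mom}, the fast part of $H_0Z^l$ contributes $O(Y)$ to $Q_1$ and $Q_2$. The remaining term is $-\partial_l(\psi*\psi)\sin2\alpha$. We have $\psi*\psi=Y*Y*F$ with $F=\frac14\varphi^2*\varphi^2$, and $\partial_l(Y*Y)=-\frac12x_lY$. Hence $-\partial_l(\psi*\psi)=\frac12[F]x_lY+O(Y)$.
\end{proof}

\section{Geometry of a balanced network}\label{sec:network}

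For a finite family $z=(z_j)$, $z_j=(x_j,\alpha_j)\in\R^2\times\R$, and a set of pairs $\{j,k\}$ called links, define
\[
 \mathcal E(z)=-\sum_{\text{links}}Y(|x_k-x_j|)f(\alpha_k-\alpha_j),\qquad
 \mathcal Q(z)=\sum_{\text{links}}Q(z_k-z_j).
\]
The function $\mathcal E$ is invariant under the four-dimensional group of planar motions and common phase shifts. We remove this invariance by \emph{freezing} the three coordinates of $z_1$ and the second coordinate of $x_2$.

\begin{proposition}[A network with momentum]\label{prop:network}
There are a constant $C$ and arbitrarily large $L$ for which one can find a family $z^*$ of at most $L^C$ points, with $|z^*|\le L^C$, and a set of links such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item linked points $x_j^*$ are at distance $L+O(1)$, all other pairs are at distance at least $1.1L$, and the first coordinates of $x_1^*,x_2^*$ differ by at least $1$;
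\item $\nabla\mathcal E(z^*)=0$, and the Hessian $\mathcal H$ of $\mathcal E$ at $z^*$ in the unfrozen coordinates satisfies $\|\mathcal H^{-1}\|\le L^Ce^{\nu L}$;
\item $|\mathcal Q(z^*)|\ge L^{-C}e^{-\nu L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two octagons.} Our graph consists of two concentric regular octagons joined by eight radial spokes. The subscripts $o,i,s$ refer to outer edges, inner edges and spokes. Put $\varsigma=\sin\frac\pi8$, $\alpha_o=0$ and $\alpha_i=\alpha_s=\pi$. Set $\ell_o=L$, and define $\ell_i,\ell_s$ by requiring that the tensions $t_e=|Y'(\ell_e)|f(\alpha_e)$ satisfy
\begin{equation}\label{eq:tension}
 t_o:t_i:t_s=1:-1:-2\varsigma.
\end{equation}
Then $\ell_i=L$ if $\kappa\ne2$ and $\ell_i=L-\log3+o(1)$ if $\kappa=2$. Moreover, $\ell_s=\ell_i-\nu^{-1}\log(2\varsigma)+o(1)$. In both cases
\[
 d_0:=\lim_{L\to\infty}(\ell_i+\ell_s-2\ell_o)\ne0,\qquad
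 \frac{2\ell_o-\ell_i}{\ell_s}=1-\frac{d_0+o(1)}L.
\]
Given a large integer $m_i$, put $m_o=2m_i$. Choose an integer $m_s$ such that $1-2\varsigma m_s/m_i$ has the sign of $d_0$ and modulus in $[1/m_i,2/m_i]$. By the intermediate value theorem there is $L\simeq m_i$ with
\[
 m_o\ell_o-m_i\ell_i=2\varsigma m_s\ell_s.
\]
This is exactly the condition under which the graph can be drawn with edge lengths $m_e\ell_e$. Let $X^0$ be the family of its sixteen vertices, with vertices $1$ and $2$ the ends of a horizontal spoke. The ratio $\varrho$ of the inner to the outer radius tends to $\frac12$.

Orient the edges. Given positions $X$ and phases $\vartheta$ at the vertices, let $X_e,\vartheta_e$ be their increments along $e$. For $\phi=(\phi_e)\in\R^{24}$ put
\[
 \mathcal F_\phi(X,\vartheta)=-e^{\nu L}\sum_em_e\,Y\Big(\frac{|X_e|}{m_e}\Big)f\Big(\alpha_e+\frac{\vartheta_e+\phi_e}{m_e}\Big).
\]
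Within unit distance of $(X^0,0)$, its derivatives of order at most three are $O(L^C)$. By \eqref{eq:tension} and $f'(\alpha_e)=0$, the point $(X^0,0)$ is critical for $\mathcal F_0$, and the mixed second derivatives in $X$ and $\vartheta$ vanish there.

\emph{Step 2: the Hessian of $\mathcal F_0$.} We show that its kernel consists of the four trivial motions and that its other eigenvalues have modulus at least $L^{-C}$. Write $\Lambda_e=\Lambda(\ell_e)$ and $\Gamma_e=\Gamma(\ell_e)$. In the positions, the Hessian is
\[
 e^{\nu L}\sum_e\frac{t_e}{m_e\ell_e}\big(|\dot X_e^\perp|^2-\Lambda_e|\dot X_e^\parallel|^2\big),
\]
where $\perp$ and $\parallel$ refer to the direction of $e$. It splits into Fourier modes $j=-3,\dots,4$. In mode $j$, the $k$-th outer and inner vertices move by $(ae_r+ibe_\theta)e^{i\pi jk/4}$ and $(a'e_r+ib'e_\theta)e^{i\pi jk/4}$, where $e_r,e_\theta$ is the polar frame. Put $c_1=\sin\frac\pi8\cos\frac{\pi j}8$ and $c_2=\cos\frac\pi8\sin\frac{\pi j}8$. Up to a positive factor comparable to a power of $L$, the form is
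\begin{multline*}
 |c_2a-c_1b|^2-\Lambda_o|c_1a-c_2b|^2-\frac1\varrho\big(|c_2a'-c_1b'|^2-\Lambda_i|c_1a'-c_2b'|^2\big)\\
 -\frac{\varsigma^2}{1-\varrho}\big(|b-b'|^2-\Lambda_s|a-a'|^2\big).
\end{multline*}

Let $j\ne0$. The three linear forms carrying a factor $\Lambda_e\simeq L$ are independent. Their common kernel is spanned by $(a,b,a',b')=(c_2,c_1,c_2,c_1)$, where the form equals $(1-\varrho^{-1})(c_2^2-c_1^2)^2$. If $j\ne\pm1$ this is nonzero, and a Schur complement gives three eigenvalues of size $L$ and one of size $1$. If $j=\pm1$, that vector is a translation and the other three eigenvalues have size $L$.

Let $j=0$. The part in $(b,b')$ is $-\varsigma^2|\varrho b-b'|^2/(\varrho(1-\varrho))$, and its kernel is the rotation. The part in $(a,a')$ has determinant
\[
 \frac{\varsigma^4\Lambda_o\Lambda_i\Lambda_s}{\varrho(1-\varrho)}\Big(\frac1{\Lambda_o}-\frac\varrho{\Lambda_i}-\frac{1-\varrho}{\Lambda_s}\Big).
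\]
By \eqref{eq:Bessel}, the bracket equals $(d_0+o(1))/(2\nu L^2)$.

In the phases, the Hessian is $e^{\nu L}\sum_em_e^{-1}g_e\dot\vartheta_e^2$, with $g_e=-Y(\ell_e)f''(\alpha_e)$. If $\kappa=2$, then $g_e\simeq Y(L)>0$ for all $e$, and the claim is clear. If $\kappa\ne2$, then $g_e=t_e\Gamma_e/\ell_e$ and $\Gamma_i=\Gamma_o$. In mode $j$, with amplitudes $a,a'$, the form is proportional to
\[
 \sin^2\frac{\pi j}8\;\Gamma_o\Big(|a|^2-\frac{|a'|^2}\varrho\Big)-\frac{\varsigma^2\Gamma_s}{1-\varrho}|a-a'|^2.
\]
For $j=0$ its kernel consists of the constants. For $j\ne0$ its determinant has modulus comparable to $L|\varsigma^2\Gamma_s-\sin^2(\pi j/8)\Gamma_o|$. This is $\gtrsim L$, because $\Gamma_s-\Gamma_o$ has a finite nonzero limit. The claim follows. In particular, the Hessian in the unfrozen coordinates has inverse $O(L^C)$.

\emph{Step 3: a circulating current.} Fix one of the eight trapezoidal faces. Let $J_e=\pm1$ on its oriented boundary and $J_e=0$ elsewhere. Put $h=L^{-C_1}$ with $C_1$ large; in terms of the form $L^Ch$ and $L^Ch^2$ below, $C$ does not depend on $C_1$. Take an even integer $N\simeq h^{-2}$ and choose
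\[
 \phi_e\in\frac{2\pi}N\mathbb Z,\qquad \phi_e=\frac{hm_eJ_e}{e^{\nu L}g_e}+O(h^2).
\]
Since $J$ has zero divergence at each vertex and $f'(\alpha_e)=0$, we have $\nabla\mathcal F_\phi(X^0,0)=O(L^Ch^2)$. By Step 2 and the inverse function theorem, there is $(X,\vartheta)=(X^0,0)+O(L^Ch^2)$ at which the unfrozen derivatives of $\mathcal F_\phi$ vanish and the unfrozen Hessian has inverse $O(L^C)$. The four frozen derivatives vanish by invariance.

\emph{Step 4: subdivision.} Place the vertices at $(NX,N\vartheta)$. Divide each edge $e$ into $Nm_e$ links, all with the increment
\[
 \Big(\frac{X_e}{m_e},\ \alpha_e+\frac{\vartheta_e+\phi_e}{m_e}\Big),
\]
the phase being taken modulo $2\pi$. This is consistent because $Nm_e\alpha_e+N\phi_e\in2\pi\mathbb Z$. Call the resulting family $z^*$. Edges meet at angles of at least $\frac{3\pi}8-o(1)$, and $2\sin\frac{3\pi}{16}>1.11$. This gives (i).

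At an interior point of an edge, the contributions of the two links to $\nabla\mathcal E$ cancel. At the vertices, $\nabla\mathcal E$ vanishes by Step 3. The Hessian of a link is constant along each edge. Therefore displacements that are affine along the edges are orthogonal, for $\nabla^2\mathcal E(z^*)$, to displacements that vanish at the vertices. On the former, the form is $N^{-1}e^{-\nu L}\nabla^2\mathcal F_\phi$. On the latter it is, on each edge, the tensor product of a discrete Dirichlet Laplacian with the matrix
\[
 \diag\big(-Y''(\ell_e)f(\alpha_e),\ t_e/\ell_e,\ g_e\big)+O(L^Che^{-\nu L}).
\]
As $N$ is comparable to a power of $L$, (ii) follows.

Finally, expanding the sines in $Q$,
\[
 \mathcal Q(z^*)=Ne^{-\nu L}\Big(h\sum_eJ_e\eta_eX_e^0+O(L^Ch^2)\Big),\qquad
 \eta_e=\frac{Q_1\cos\alpha_e+2Q_2}{\ell_eg_e},
\]
where $Q_1,Q_2$ are evaluated at $|X_e|/m_e$. Around the trapezoid, if $J_eX_e^0=\mathbf d$ on the outer edge, then the inner edge gives $-\varrho\mathbf d$ and the two spokes together give $-(1-\varrho)\mathbf d$. If $\kappa\ne2$, then $\eta_e=-\beta/\Gamma_e+O(L^Ch^2)$, and the sum is
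\[
 \beta(1-\varrho)(\Gamma_s^{-1}-\Gamma_o^{-1})\,\mathbf d+O(L^Ch^2),
\]
which has modulus $\gtrsim L^{-2}|\mathbf d|$. If $\kappa=2$, then $\eta_o\to2\beta/3$ and $\eta_i,\eta_s\to2\beta$, so the sum has modulus $\gtrsim|\mathbf d|$. This proves (iii).
\end{proof}

\section{Travelling waves and their superposition}\label{sec:waves}

Write $\Pi_u=\im\int\overline u\nabla u$, $\Pi_v=\im\int\overline v\nabla v$ and $\Pi=\Pi_u+\Pi_v$. The function $e^{it\sigma}\Psi(x-ct)$ solves \eqref{eq:system} if and only if
\begin{equation}\label{eq:TW}
 S'(\Psi)+ic\cdot\nabla\Psi=0.
\end{equation}
For small $c$, the kernel of $(H_0+ic\cdot\nabla)^{-1}$ decays exponentially. By the standard elliptic argument, $H^2$ solutions of \eqref{eq:TW} are then smooth and decay exponentially with all derivatives. The same holds with a right-hand side in $C_c^\infty$. Integrating \eqref{eq:mass-law} and \eqref{eq:mom-law} against $x$, we obtain for solutions of \eqref{eq:TW}
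\begin{equation}\label{eq:TW-id}
 cM(\Psi)=2\Pi_u+4\kappa\Pi_v,\qquad 4E(\Psi)=c\cdot\Pi.
\end{equation}

\begin{proposition}[An $O(2)$-invariant wave]\label{prop:wave}
If $\kappa\ne\frac12$, then \eqref{eq:TW} has a smooth, exponentially decaying, $O(2)$-invariant solution with $c\in\R^2\setminus\{0\}$ and $E(\Psi)<0$.
\end{proposition}

\begin{proof}
Take $L$ and $z^*$ from Proposition \ref{prop:network}, and put $\eps=e^{-\nu L}$. We write $O(\eps^{b-})$ for a quantity that is $O(\eps^{b'})$ as $L\to\infty$ for every $b'<b$; this absorbs all powers of $L$. We look for a critical point of
\[
 \widetilde S=S+\tfrac14\eps^2|\Pi|^2,
\]
that is, a solution of \eqref{eq:TW} with $c=-\eps^2\Pi(\Psi)$. We assume that $\xi_0$ is present. Otherwise one takes $\Phi_t=\Phi$ and $m_0=1$, and omits $y_j$ and all terms with index $a=0$.

\emph{Step 1: the ansatz.} Fix $\delta>0$ with $3\delta<\min\{\frac1{2m_0},\frac1{10},\delta_0\}$. The parameters are a family $z$ with $|z-z^*|\le\eps^\delta$ and the same frozen coordinates as $z^*$, and numbers $|y_j|\le\eps^{1/2}$. Since $m_0$ is odd, $t_j=g^{-1}(y_j)=O(\eps^{1/(2m_0)})$ is well defined and continuous. Complete $\zeta_0$ to a family $\zeta_a\in C_c^\infty$ with $\ip{\zeta_a}{\xi_b}=\delta_{ab}$ for $0\le a,b\le3$. Set
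\[
 \Phi_j=(\Phi_{t_j})^{z_j},\qquad W=\sum_j\Phi_j,\qquad\zeta_{ja}=\zeta_a^{z_j}.
\]
A product of two profiles with distinct centers is $O(\eps^{1-})$ in every $L^p$. A product of three with pairwise distinct centers is $O(\eps^{3/2-})$. In particular,
\[
 S'(W)=\sum_jy_j\zeta_{j0}-\mathcal R,\qquad
 \mathcal R=\sum_{j<k}P''(\Phi_j)\Phi_k,\qquad\|\mathcal R\|_2=O(\eps^{1-}).
\]

\emph{Step 2: the projected problem.} With a constant independent of $L$,
\begin{equation}\label{eq:apriori}
 \|w\|_{H^2}^2+|\lambda|^2\le C\Big\|S''(W)w-\sum\lambda_{ja}\zeta_{ja}\Big\|_2^2+C\sum\ip w{\zeta_{ja}}^2.
\end{equation}
For a single profile $\Phi$, this follows from Lemma \ref{lem:ground} and the Fredholm alternative. In general, take cutoffs $\chi_j$ at scale $L$, equal to $1$ on $B(x_j,L/4)$ and supported in $B(x_j,L/3)$, and put $\chi_\infty=1-\sum\chi_j$. Apply the single-profile estimate to $\chi_jw$ and the invertibility of $H_0$ to $\chi_\infty w$, and sum. The errors are $o(1)\|w\|_{H^2}^2$, because the commutators have coefficients $O(1/L)$, while $W-\Phi^{z_j}=o(1)$ on $\operatorname{supp}\chi_j$ and $W=o(1)$ on $\operatorname{supp}\chi_\infty$.

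The operator $(w,\lambda)\mapsto\big(S''(W)w-\sum\lambda_{ja}\zeta_{ja},\,(-\ip w{\zeta_{ja}})\big)$ is self-adjoint, so \eqref{eq:apriori} makes it invertible. Since $\|P'(w)\|_2\lesssim\|w\|_{H^2}^2$, the contraction principle gives $(w,\lambda)$, continuous in $(z,y)$, such that $\Psi=W+w$ satisfies
\begin{equation}\label{eq:projected}
 \widetilde S'(\Psi)=\sum y_j\zeta_{j0}+\sum\lambda_{ja}\zeta_{ja},\qquad\|w\|_{H^2}+|\lambda|=O(\eps^{1-}).
\end{equation}
Thus $S''(W)w=\sum\lambda_{ja}\zeta_{ja}+\mathcal R+O(\eps^{2-})$ in $L^2$. Pair this with $F^{z_j}$, where $F$ is one of the functions $\xi_a$, $iZ^l$. Using the product bounds of Step 1 and replacing each $\Phi_{t_k}$ by $\Phi$, we get
\begin{equation}\label{eq:pairing}
 \ip w{(S''(\Phi)F)^{z_j}}=\sum_a\lambda_{ja}\ip{\zeta_a}F+\sum_{k\ne j}\ip{P''(\Phi)F}{\Phi^{z_k-z_j}}+O(\eps^{1+3\delta}).
\end{equation}

\emph{Step 3: the multipliers.} For $a=1,2,3$ we have $P''(\Phi)\xi_a=H_0\xi_a$ and $\xi_a^{z_j}=\partial_{z_{ja}}\Phi^{z_j}$. Hence \eqref{eq:pairing}, \eqref{eq:pair-energy} and Proposition \ref{prop:network}(i) give
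\[
 \lambda_{ja}=a_0\,\partial_{z_{ja}}\mathcal E(z)+O(\eps^{1+3\delta}).
\]
Let $\lambda'$ collect the multipliers of the unfrozen coordinates. By Taylor's formula, $\lambda'=a_0\mathcal H(z-z^*)+O(\eps^{1+2\delta-})$. By Proposition \ref{prop:network}(ii), the continuous map
\[
 (z,y)\mapsto\big(z-(a_0\mathcal H)^{-1}\lambda',\ (-\lambda_{j0})_j\big)
\]
sends the parameter set into itself. At a Brouwer fixed point, the right side of the equation in \eqref{eq:projected} reduces to the four terms belonging to the frozen coordinates.

The functional $\widetilde S$ is invariant under planar motions and under $e^{i\alpha\sigma/q}$. So $\ip{\widetilde S'(\Psi)}{\Xi\Psi}=0$ for each of the four generators $\Xi$. Since $\Phi$ is radial, $\ip{\zeta_{ja}}{\Xi\Psi}=(\Xi z)_{ja}+O(\eps^\delta)$. By Proposition \ref{prop:network}(i), the $4\times4$ matrix $(\Xi z)_{ja}$, taken over the frozen coordinates, has inverse $O(L^C)$. The four remaining multipliers therefore vanish, and $\widetilde S'(\Psi)=0$.

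\emph{Step 4: the momentum.} The vector $\Pi^*=-\ip{i\mathcal B\nabla\Psi}\Psi$ is either $\Pi_u$ or $\Pi_v$. As the profiles $\Phi_t$ are real,
\[
 \Pi_l^*=-\sum_{j\ne k}\ip{i\mathcal B\partial_l\Phi}{\Phi^{z_k-z_j}}-2\sum_j\ip w{(i\mathcal B\partial_l\Phi)^{z_j}}+O(\eps^{1+3\delta}).
\]
Apply \eqref{eq:pairing} with $F=iZ^l$. Here $S''(\Phi)F=i\mathcal B\partial_l\Phi$ and $P''(\Phi)F=i(H_0Z^l-\mathcal B\partial_l\Phi)$. The multiplier term vanishes, since $\lambda_{ja}=0$ for $a\ge1$ and $\ip{\zeta_0}F=0$. Thus
\[
 \Pi_l^*=\sum_{j\ne k}\ip{i(\mathcal B\partial_l\Phi-2H_0Z^l)}{\Phi^{z_k-z_j}}+O(\eps^{1+3\delta-}).
\]
Replacing $z$ by $z^*$ costs $O(\eps^{1+\delta-})$. By \eqref{eq:pair-mom} and Proposition \ref{prop:network}(iii),
\[
 \Pi^*=2\mathcal Q(z^*)+O(\eps^{1+\delta-})\ne0.
\]
If $\Pi=0$, then $c=0$, and \eqref{eq:TW-id} gives $\Pi_u+2\kappa\Pi_v=0=\Pi_u+\Pi_v$. Since $\kappa\ne\frac12$, this would force $\Pi^*=0$. Hence $\Pi\ne0$, so $c\ne0$ and $4E(\Psi)=-\eps^2|\Pi|^2<0$.
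\end{proof}

\begin{proposition}[Superposition]\label{prop:multi}
Let $R_1,\dots,R_N$ be images of the wave $e^{it\sigma}\Psi(x-ct)$ under elements of $O(4)$, with pairwise distinct velocities. Suppose that a closed group $G\subset O(4)$ permutes them. Then \eqref{eq:system} has a $G$-invariant solution $U\in C([T,\infty);H^3)$, for some $T$, with $\|U(t)-\sum_jR_j(t)\|_{H^3}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal A=i\diag(\Delta,\kappa\Delta)$, $V_j=iP''(R_j)$ and
\[
 \mathcal KF(t)=-\int_t^\infty e^{(t-s)\mathcal A}F(s)\dd s.
\]
For $\eta>0$ and $T\ge-\infty$, let $\mathcal X_T$ be the space with norm $\|e^{\eta t}F\|_{L^2((T,\infty);H^3)}$. By Young's inequality, this norm controls $e^{\eta t}\mathcal KF$ in both $L^2H^3$ and $L^\infty H^3$. The function $U=\sum R_j+\mathcal KF$ is a solution if
\begin{equation}\label{eq:fixed}
 \Big(I-\sum_jV_j\mathcal K\Big)F=iP'(\mathcal KF)+i\sum_{j<k}P''(R_j)R_k.
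\end{equation}
The last term is $O(e^{-\eta_0t})$ in $H^3$ for some $\eta_0>0$.

Let $\mathsf P_\Lambda$ be a smooth cutoff to frequencies $|\xi|\gtrsim\Lambda$. Recall the local smoothing estimate $\|\langle x\rangle^{-1}|\nabla|^{1/2}e^{it\Delta}g\|_{L^2_{t,x}}\lesssim\|g\|_2$; see \cite{CS,KY}. After a Galilean transformation of each component of the free flow, it gives $\|V_j(t)e^{t\mathcal A}\mathsf P_\Lambda g\|_{L^2H^3}\lesssim\Lambda^{-1/2}\|g\|_{H^3}$ for large $\Lambda$. By the Cauchy--Schwarz inequality in $s$,
\begin{equation}\label{eq:smoothing}
 \|V_j\mathcal K\mathsf P_\Lambda\|_{\mathcal X_T\to\mathcal X_T}\lesssim(\eta\Lambda)^{-1/2}.
\end{equation}

\emph{Step 1: one wave.} In the frame that moves and rotates with the wave, $V_j$ becomes $V=iP''(\Psi)$ and $\mathcal A$ becomes the skew-adjoint operator $\mathcal A_c=\mathcal A+c\cdot\nabla-i\sigma$. Complexify these real-linear operators. The Fourier transform in time turns $V_j\mathcal K$, acting on $\mathcal X_{-\infty}$, into the multiplier $V(z-\mathcal A_c)^{-1}$ on the line $\re z=-\eta$. This is an analytic family of compact operators on $H^3$ for $\re z<0$, and it tends to zero as $\re z\to-\infty$. It also tends to zero at infinity along each vertical line: the high frequencies are handled by \eqref{eq:smoothing} and Plancherel's theorem, and the rest is $O_\Lambda(|z|^{-1})$. By the analytic Fredholm theorem, $I-V(z-\mathcal A_c)^{-1}$ is invertible outside a discrete set. Fix $\eta\in(0,\eta_0)$ so that the line avoids this set. Then $I-V_j\mathcal K$ is invertible on $\mathcal X_{-\infty}$. Extending by zero and restricting, we obtain a right inverse $B_j$ on $\mathcal X_T$, bounded uniformly in $T$.

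\emph{Step 2: several waves.} We have
\[
 \Big(I-\sum_jV_j\mathcal K\Big)\Big(I+\sum_kV_k\mathcal KB_k\Big)=I-\sum_{j\ne k}V_j\mathcal KV_k\mathcal KB_k.
\]
For $j\ne k$, the norm of $V_j\mathcal KV_k$ on $\mathcal X_T$ tends to zero as $T\to\infty$. Indeed, high frequencies are small by \eqref{eq:smoothing}, and the range $s-t>D$ contributes $O(e^{-\eta D})$. In the remaining part, the kernel of $e^{(t-s)\mathcal A}(I-\mathsf P_\Lambda)$ is uniformly Schwartz, while the centers of $V_j(t)$ and $V_k(s)$ are at distance $\gtrsim T$. So for large $T$ the operator on the left of \eqref{eq:fixed} has a uniformly bounded right inverse. That operator commutes with $G$, and averaging over $G$ gives a right inverse on $G$-invariant functions. Since $\|P'(\mathcal KF)\|_{\mathcal X_T}\lesssim e^{-\eta T}\|F\|_{\mathcal X_T}^2$, with the corresponding difference estimate, the contraction principle solves \eqref{eq:fixed}.
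\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an integer $l\le k(G)$ with $\mu:=M(U_0)/l<\Mgs$. Every unit vector has $l$ distinct images under $G$. By compactness of the sphere, there is $\theta\in(0,\frac12]$ such that these images can always be chosen at mutual distances greater than $2\theta$. Each ball $B(x,\theta|x|)$ thus has $l$ disjoint images. By uniqueness, $\rho(t)$ is $G$-invariant, so \eqref{eq:NC} holds on $(-T_-,T_+)$. Proposition \ref{prop:lifespan} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $x\ne0$ have an orbit of cardinality $k(G)$. Its stabilizer $H$ is a closed subgroup of $O(x^\perp)\cong O(3)$ of index $k(G)$ in $G$. By assumption, $H\cap SO(3)$ is a proper closed subgroup of $SO(3)$. Such a subgroup either preserves a line or has order at most $60$. Hence some subgroup of index at most $120$ in $H$ fixes a plane $F\ni x$ pointwise. The pointwise stabilizer $G_F$ of $F$ therefore has index $N\le120\,k(G)$ in $G$.

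Let $g_1,\dots,g_N$ represent $G/G_F$. Their restrictions to $F$ are distinct, so the vectors $g_jc$ are distinct for all $c\in F$ outside finitely many lines. Rotate the wave of Proposition \ref{prop:wave} so that it is invariant under $O(F^\perp)\supset G_F$ and its velocity is such a vector $c$. Its images under $g_1,\dots,g_N$ are permuted by $G$. Proposition \ref{prop:multi} gives a $G$-invariant solution on some $[T,\infty)$. The waves separate as $t\to\infty$, so the conservation laws yield
\[
 E(U)=NE(\Psi)<0,\qquad M(U)=NM(\Psi)\le120\,M(\Psi)\,k(G).
\]
We take $U_0=U(T)$ and $C_\kappa=120\,M(\Psi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If $k(G)=\infty$, apply Theorem \ref{thm:main}. If $k(G)<\infty$, the identity component of $G$ fixes a nonzero vector. By assumption it is then a proper subgroup of a conjugate of $SO(3)$, and Theorem \ref{thm:converse} applies. The closed group generated by $g$ is abelian. It has a finite nonzero orbit exactly when $g^nx=x$ for some $n\ge1$ and $x\ne0$, that is, when an eigenvalue of $g$ is a root of unity.
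\end{proof}

\end{document}
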